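\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Relaxation to Thermodynamic Equilibrium\\
under Collisions in Noncanonical Phase Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The collision operator of Sato and Morrison describes dissipation that respects the Casimir invariants of a noncanonical Hamiltonian system. Its H-theorem shows that entropy cannot decrease, but leaves open whether equilibrium is reached. We prove that it is, for compact phase spaces and interaction tensors that act in all directions transverse to the relative velocity. For smooth tensors, the kinetic equation has a unique global solution, which is the mean field limit of a conservative stochastic particle system. Under two nondegeneracy conditions, entropy production controls the relative entropy with respect to a Casimir dependent Gibbs state, however short the range of the collisions. Every smooth positive initial distribution then relaxes in $L^1$ to a single equilibrium. The rate is at least algebraic for an arbitrary smooth self-consistent interaction, and is exponential under a stability condition. Global existence and these rates extend to the discontinuous projector form of the interaction tensor. The results apply to ensembles of rigid bodies and to drifting charged particles.
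\end{abstract}

\section{Introduction}

We study the following question in the kinetic theory of noncanonical Hamiltonian systems. Let the distribution $f(z,t)$ of an ensemble with Poisson tensor $\mc J$, one-particle energy $H$, and self-consistent potential $\Phi$ obey
\begin{equation}
\frac{\p f}{\p t}=-\{f,H+\Phi\}+\frac{\p}{\p z}\cdot\left[f\mc J\int f'\,\Pi\left(\mc J'\frac{\p\log f'}{\p z'}-\mc J\frac{\p\log f}{\p z}\right)dz'\right],\label{SM}
\end{equation}
where a prime denotes evaluation at $z'$ and $\Pi$ is the interaction tensor. The last term is the collision operator of Sato and Morrison \cite{SM1}. Does an ensemble that starts far from equilibrium reach one, and how fast? We show that, on a compact phase space and under the conditions stated in sections 2 and 4, the entropy $S$ satisfies
\begin{equation}
\frac{dS}{dt}\geq c\int f\log\frac{f}{G_f}\,dz,\qquad
G_f=\bar f\,\frac{e^{-\beta_f(H+\Phi)}}{\overline{e^{-\beta_f(H+\Phi)}}},\label{main}
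\end{equation}
and that $f$ converges in $L^1$ to a single solution of $f=G_f$. Here $c>0$ is independent of time, the bar is the average at fixed Casimir invariants, and $\beta_f$ is an explicit inverse temperature. No smallness is required of the initial data or of the potential.

The physical interest of this result comes from self-organization. The collisions in \eqref{SM} keep each particle on its symplectic leaf, but allow particles on different leaves to exchange energy. One therefore expects all leaves to acquire a common temperature while retaining their initial populations. This expectation underlies the account of structure formation in \cite{SM1}. It does not follow from entropy growth alone. There is no diffusion across leaves, and the diffusion along a leaf vanishes wherever a particle has no collision partner. Moreover, the self-consistent potential can produce continuous families of equilibria with the same invariants.

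Let us place the result in context. In \cite{SM1}, energy conservation rests on a pointwise elastic scattering condition. In \cite{SM2}, Sato and Morrison relaxed this condition by projecting the collisional impulse orthogonally to the relative velocity, and applied the operator to guiding centers. We adopt that construction. Both papers establish conservation laws and an H-theorem for solutions that are assumed to exist, and infer equilibria from $dS/dt=0$. Neither proves convergence. Bressan, Kraus, Maj, and Morrison \cite{BKMM} give sufficient conditions for metriplectic relaxation, with proofs in finite dimensions, and demonstrate relaxation numerically for collision-like brackets.

In canonical phase space, Desvillettes and Villani \cite{DV} proved a linear entropy inequality for the spatially homogeneous Landau equation with over-Maxwellian kernels. Entropy production estimates for a nonquadratic energy are given in \cite{ST}, and global solutions of the Landau equation with delocalized collisions are constructed in \cite{DH,GGPTZ}. These works do not treat a general Poisson tensor. To our knowledge, neither global existence nor convergence to equilibrium has been proved for \eqref{SM} in noncanonical phase space.

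Our method starts from the computation of \cite{DV}, recast as an inequality for arbitrary random vectors. It assigns a local temperature to each small region of phase space. We then show that conservation of the Casimir invariants excludes empty regions when entropy production is small, so that the local temperatures can be matched. The self-consistent potential is handled by the argument of \L ojasiewicz and Simon \cite{Simon}, which has been applied to McKean--Vlasov gradient flows in \cite{CJS}. Here the temperature is an unknown and the flow has a Hamiltonian part, and we apply the argument to a function of the temperature and the mean field.

We remark that compactness and smoothness of the potential are used throughout. Our results do not cover the spatially local Coulomb operators of \cite{SM1,SM2}, whose velocity variables are unbounded.

Section 2 describes the phase space and the interactions. Section 3 constructs the solutions and obtains them from a particle system. Section 4 contains the conservation laws and the proof of \eqref{main}. Convergence is proved in section 5, and examples are given in section 6. Section 7 discusses the metriplectic structure, and section 8 concludes.

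\section{Binary interactions on a compact Poisson manifold}

Let $\Omega\subset\R^n$ be a compact connected smooth submanifold, possibly with boundary, carrying a Poisson bracket with $\mc J^{ij}=\{z^i,z^j\}$. We assume that all Hamiltonian vector fields are tangent to $\p\Omega$ and preserve a smooth positive measure $dz$ of total mass one. The rank of $\mc J$ may vary. Set $D=\mc J\nabla$, so that $D^i\phi=\{z^i,\phi\}$, where gradients refer to any smooth extension to $\R^n$. Then
\begin{equation}
\int\phi\,D\psi\,dz=-\int\psi\,D\phi\,dz,\qquad
\{\phi,\psi\}=\nabla\phi\cdot D\psi=-D\cdot(\phi\nabla\psi).\label{parts}
\end{equation}
We call $g\in L^1$ a Casimir invariant if $Dg=0$ in distributions. By \eqref{parts}, this means that $g$ is invariant under every Hamiltonian flow. The conditional expectation of $f$ with respect to the sets invariant under all these flows is denoted by $\bar f$.

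Let $H(z)$ and $V(z,z')=V(z',z)$ be smooth. For a probability distribution $f$, the particle energy, the phase space velocity, and the relative velocity are
\begin{equation}
E_f=H+\Phi_f,\quad \Phi_f=\int Vf'\,dz',\qquad v_f=DE_f,\qquad u=v_f-v_f'.
\end{equation}
All derivatives of $E_f$ are bounded independently of $f$. In particular, $|u|\leq u_{\max}$ for a fixed $u_{\max}$. Writing $V[\eta]=\iint V\eta\eta'\,dz\,dz'$, the total energy and the entropy are
\begin{equation}
\mf H[f]=\int fH\,dz+\tfrac12V[f],\qquad S[f]=-\int f\log f\,dz\leq0.
\end{equation}

The tensor of \cite{SM1} is proportional to $\nabla V\nabla V$, where $V=V(z-z')$ is required to satisfy $u\cdot\nabla V=0$. This requirement can exclude every interaction. For a rigid body with distinct moments of inertia, omitting the mean field, one has $v=(a_1z_2z_3,a_2z_3z_1,a_3z_1z_2)$ with all $a_i\neq0$. Differentiating $\nabla V(r)\cdot[v(z'+r)-v(z')]=0$ in $z'$ shows that $\nabla V(r)$ is a left null vector of the Jacobian of $v$ at $r$. Its determinant is $2a_1a_2a_3r_1r_2r_3$, so $V$ is constant.

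We therefore build orthogonality to $u$ into the tensor, as in \cite{SM2}. We call $\Pi(z,z',u)$ \emph{admissible} if it is a finite sum of dyads $\sum_\alpha\sigma_\alpha\sigma_\alpha$ with smooth vectors $\sigma_\alpha(z,z',u)$, if
\begin{equation}
\Pi(z',z,-u)=\Pi(z,z',u),\qquad \Pi u=0,\label{sym}
\end{equation}
and if there are $\Gamma_0,\ell_c>0$ such that
\begin{equation}
\Pi\geq\Gamma_0\left(|u|^2I-uu\right)\qquad\text{for } |z-z'|<\ell_c,\ |u|\leq u_{\max}.\label{lower}
\end{equation}
The range $\ell_c$ may be arbitrarily small. The basic example is
\begin{equation}
\Pi_\epsilon=\gamma^2\,\frac{|u|^2I-uu}{|u|^2+\epsilon^2},\qquad\epsilon>0,\label{model}
\end{equation}
where $\gamma(z,z')$ is smooth, symmetric, and nonzero on the diagonal. The limit $\Pi_0$ is the projector form proposed in \cite[Eq.~(34)]{SM2}. It is discontinuous at $u=0$ and is treated in section 5.3.

Below, $c$ and $C$ denote positive constants that may change from line to line.

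\section{The collision operator as a mean field limit}

In this section we construct the solutions of \eqref{SM} and derive them from a system of colliding particles. With $\xi=D\log f$, the equation reads
\begin{equation}
\p_tf=D\cdot\left[f\nabla E_f+f\int f'\,\Pi\,(\xi-\xi')\,dz'\right].\label{kin}
\end{equation}
Since $ff'(\xi-\xi')=(D-D')(ff')$, its weak form is
\begin{equation}
\frac{d}{dt}\int\phi\,df=\int\mc L_f\phi\,df,\qquad
\mc L_f\phi=\{\phi,E_f\}+\int(D-D')\cdot\left[\Pi\,D\phi(z)\right]f(dz').\label{weak}
\end{equation}
This makes sense on the set $\mc M$ of probability measures on $\Omega$. Place $\Omega$ inside a periodic cube with Fourier modes $e_k$, and define
\begin{equation}
\|\nu\|_-^2=\sum_{k\in\mathbb Z^n}(1+|k|^2)^{-n-3}\left|\int e_k\,d\nu\right|^2.\label{norm}
\end{equation}
This norm metrizes weak convergence on $\mc M$, and $|\int\phi\,d\nu|\leq C\|\phi\|_{C^{n+3}}\|\nu\|_-$.

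Now consider $N$ particles with empirical measure $\mu=N^{-1}\sum_i\delta_{z_i}$ and energy $H_N=N\mf H[\mu]$. If $D_i$ denotes $D$ acting on $z_i$, then $D_iH_N=v_\mu(z_i)$. Let the particles follow the diffusion with generator
\begin{equation}
\mc L_NF=\{F,H_N\}+\frac1N\sum_{i<j}(D_i-D_j)\cdot\left[\Pi_{ij}(D_i-D_j)F\right],\label{LN}
\end{equation}
where $\Pi_{ij}=\Pi(z_i,z_j,v_\mu(z_i)-v_\mu(z_j))$. This is a noncanonical version of the Kac-type system for the Landau equation studied in \cite{FG}. Collisions act along the vector fields $\sigma_\alpha\cdot(D_i-D_j)$, which represent equal and opposite impulses. These fields are tangent to the leaves and annihilate $H_N$, because $\sigma_\alpha\cdot u=0$. Hence each sample path conserves $H_N$ and keeps every particle on its leaf.

\begin{theorem}\label{T1}
Let $\Pi$ be admissible. For every $f_0\in\mc M$, equation \eqref{weak} has a unique solution $f\in C([0,\infty);\mc M)$. If $f_0$ is a smooth positive density, so is $f(t)$, and \eqref{kin} holds classically. If the particles are initially independent with law $f_0$, then for every $T>0$
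\begin{equation}
\sup_{t\leq T}\E\|\mu(t)-f(t)\|_-^2\leq C_T/N.
\end{equation}
\end{theorem}

\begin{proof}
Every $C^m$ norm of $v_f-v_g$ is bounded by $C_m\|f-g\|_-$. Since the kernel in \eqref{weak} is smooth,
\begin{equation}
\sup_\Omega|(\mc L_f-\mc L_g)\phi|\leq C\|\phi\|_{C^2}\|f-g\|_-.\label{lip}
\end{equation}

Fix $g\in C([0,T];\mc M)$. Then $\mc L_{g(t)}=\sum_\alpha\int(\sigma_\alpha\cdot D)^2g(t,dz')+Y$, where $Y$ is a vector field. All the vector fields involved are tangent to $\Omega$ and $\p\Omega$, and their derivatives are bounded independently of $g$. Such an operator generates a stochastic flow of smooth diffeomorphisms, whose derivatives have moments on $[0,T]$ controlled by these bounds \cite[Ch.~4]{Kunita}. No ellipticity is needed. Averaging $e_k$ over the flow gives a smooth solution of
\begin{equation}
\p_s\phi+\mc L_{g(s)}\phi=0,\qquad\phi(t)=e_k,\qquad\|\phi(s)\|_{C^2}\leq C_T(1+|k|^2).\label{back}
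\end{equation}
The law $\mc Tg$ of the process started from $f_0$ solves the linear forward equation, and by duality with \eqref{back} it is the only solution. For a second curve $h$, the same duality gives
\[
\int e_k\,d(\mc Th-\mc Tg)(t)=\int_0^t\!\int(\mc L_{h(s)}-\mc L_{g(s)})\phi(s)\,d(\mc Th)(s)\,ds .
\]
Square, use \eqref{lip} and \eqref{back}, and sum with the weights of \eqref{norm}. This gives
\[
\|(\mc Th-\mc Tg)(t)\|_-^2\leq C_T\int_0^t\|h-g\|_-^2\,ds.
\]
An iterate of $\mc T$ is therefore a contraction, which proves existence and uniqueness.

The adjoint of $\mc L_{f(t)}$ is an operator of the same kind plus a smooth zeroth order term. For smooth positive $f_0$, the Feynman--Kac formula gives a smooth positive solution of the forward equation. By uniqueness it equals $f$.

Finally, for $F=\int\phi\,d\mu$, equations \eqref{sym} and \eqref{LN} give
\[
\mc L_NF=\int\{\phi,E_\mu\}\,d\mu+\frac1{N^2}\sum_{i\neq j}(D_i-D_j)\cdot[\Pi_{ij}D\phi(z_i)]
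=\int\mc L_\mu\phi\,d\mu+O\!\left(\frac{\|\phi\|_{C^2}}{N}\right).
\]
The error comes from the missing terms $i=j$ and from derivatives falling on $\mu$ inside $v_\mu$. The martingale part of $F$ has quadratic variation at most $Ct\|\phi\|_{C^1}^2/N$. Take $\phi$ from \eqref{back} with $g=f$, so that $\int\phi\,df$ is constant in time. It\^o's formula, the initial independence, and \eqref{lip} yield
\[
\E\left|\int e_k\,d(\mu-f)(t)\right|^2\leq C_T(1+|k|^2)^2\left(\frac1N+\int_0^t\E\|\mu-f\|_-^2\,ds\right).
\]
Summation over $k$ and Gronwall's lemma finish the proof.
\end{proof}

\section{Conservation laws, entropy production, and equilibria}

Our next task is to strengthen the H-theorem to the inequality \eqref{main}. From now on, $f_0$ is a smooth positive probability density.

\subsection{Conserved quantities and accessible states}

The right-hand side of \eqref{kin} has the form $D\cdot(\dots)$. Hence $\int gf\,dz$ is constant for every bounded Casimir invariant $g$, that is, $\bar f=\bar f_0$. Symmetrization in $z$ and $z'$ gives
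\begin{equation}
\int\phi\,\p_tf\,dz=\int f\{\phi,E_f\}\,dz-\frac12\iint ff'(D\phi-D'\phi')\cdot\Pi(\xi-\xi')\,dz\,dz'.\label{symform}
\end{equation}
The choices $\phi=E_f$ and $\phi=-\log f$ give, as in \cite{SM1,SM2},
\begin{equation}
\frac{d\mf H}{dt}=0,\qquad
\frac{dS}{dt}=\mc P[f]:=\frac12\iint ff'(\xi-\xi')\cdot\Pi(\xi-\xi')\,dz\,dz'\geq0.
\end{equation}
The solution thus remains in the set
\begin{equation}
K=\left\{f\geq0:\ \bar f=\bar f_0,\ \mf H[f]=\mf H[f_0],\ S[f]\geq S[f_0]\right\}.
\end{equation}
The entropy bound makes $K$ uniformly integrable. The two constraints are weakly closed, and $S$ is weakly upper semicontinuous. By the Dunford--Pettis theorem, $K$ is weakly compact in $L^1$. Its weak topology is that of $\|\cdot\|_-$, and continuity on $K$ will refer to this topology.

We use two nondegeneracy conditions, which are verified for examples in section 6.
\begin{itemize}
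\item[(N)] For every $f\in K$ and every straight line $L\subset\R^n$, the set $\{z:v_f(z)\in L\}$ has measure zero.
\item[(LS)] There is $\kappa>0$ such that $\kappa\int h\log(h/\bar h)\,dz\leq\int|Dh|^2h^{-1}\,dz$ for all smooth $h>0$.
\end{itemize}
For analytic data, (N) says only that $E_f$ is never a Casimir invariant. Some such condition is needed: if $E_f$ is a Casimir invariant, then \eqref{model} vanishes and $f$ is steady whatever its shape. Condition (LS) is a logarithmic Sobolev inequality along the leaves, and concerns the phase space alone.

Assume (N), and write $\langle\phi\rangle=\int f\phi\,dz$. The inverse temperature of $f\in K$ is defined by
\begin{equation}
\beta_f=\frac{\langle D\cdot v_f\rangle}{\langle|v_f-\langle v_f\rangle|^2\rangle},\label{beta}
\end{equation}
a formula of the same type as the dynamical temperature of \cite{Rugh}. The denominator is positive, so $\beta_f$ is continuous and bounded on $K$. The state $G_f$ is given by \eqref{main}, and $f\mapsto\log G_f$ is continuous from $K$ to $L^\infty$. We call $f\in K$ an \emph{equilibrium} if $f=G_f$.

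We write $\Ent(f|g)=\int f\log(f/g)\,dz$, and recall Pinsker's inequality $\|f-g\|_1^2\leq2\Ent(f|g)$.

\subsection{A lower bound for entropy production}

We start with the following form of the estimate of \cite{DV}. The wedge product is normalized by $(x\wedge y)\cdot(p\wedge q)=(x\cdot p)(y\cdot q)-(x\cdot q)(y\cdot p)$.

\begin{lemma}\label{L1}
Let $X,Y$ be bounded random vectors in $\R^n$, and let $(X',Y')$ be an independent copy of $(X,Y)$. Let $\lambda$ be the minimum of $\E\dist(X,L)^2$ over straight lines $L$. Then
\[
\tfrac12\E|(X-X')\wedge(Y-Y')|^2\geq\lambda\min_{\beta\in\R,\,w\in\R^n}\E|Y+\beta X-w|^2.
\]
\end{lemma}

\begin{proof}
Neither side changes when $X$ or $Y$ is translated, or when a multiple of $X$ is added to $Y$. We may thus assume $\E X=\E Y=0$ and $\E\,X\cdot Y=0$, in which case the minimum is $\E|Y|^2$.

The wedge product equals $A-B$, where $A=X\wedge Y+X'\wedge Y'$ and $B=X\wedge Y'+X'\wedge Y$. In each term of $A\cdot B$, one factor has mean zero and is independent of the other three. Hence $\E\,A\cdot B=0$, and the left-hand side is at least
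\[
\tfrac12\E|B|^2=\E|X\wedge Y'|^2+\sum_{i,j}(\E X^iY^j)^2-(\E\,X\cdot Y)^2\geq\E|X\wedge Y'|^2.
\]
Finally, $\E|X\wedge y|^2=|y|^2\,\E\dist(X,\R y)^2\geq\lambda|y|^2$ for each fixed $y$.
\end{proof}

\begin{theorem}\label{T2}
Let $\Pi$ be admissible and assume (N). There are $\delta,C>0$ such that every smooth positive $f\in K$ with $\mc P[f]\leq\delta$ satisfies
\begin{equation}
\int f\,|D(\log f+\beta_fE_f)|^2\,dz\leq C\,\mc P[f].\label{fisher}
\end{equation}
If (LS) also holds, there is $c>0$ such that every smooth positive $f\in K$ satisfies
\begin{equation}
\mc P[f]\geq c\Ent(f|G_f).\label{EEP}
\end{equation}
The constants depend on $\Pi$ only through $\Gamma_0$ and $\ell_c$.
\end{theorem}

\begin{proof}
\emph{Step 1: local temperatures.} By \eqref{lower},
\[
\mc P[f]\geq\mc P_0[f]:=\frac{\Gamma_0}{2}\iint_{|z-z'|<\ell_c}ff'\,|u\wedge(\xi-\xi')|^2\,dz\,dz'.
\]
Cover $\Omega$ by finitely many relatively open sets $U_k$ of diameter less than $\ell_c$. Call each nonempty $U_k\cap U_l$, including the case $k=l$, an overlap. Put $\Lambda_U[f]=\min_L\int_Uf\dist(v_f,L)^2\,dz$. Apply Lemma \ref{L1} with $X=v_f$, $Y=\xi$, and the normalized restriction of $f$ to $U_k$. It provides $\beta_k\in\R$ and $w_k\in\R^n$ with
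\begin{equation}
\Gamma_0\Lambda_{U_k}[f]\int_{U_k}f\,|\xi+\beta_kv_f-w_k|^2\,dz\leq\mc P_0[f].\label{local}
\end{equation}

We also need a consequence of (N). Fix a bounded weight $\chi\geq0$ and a number $m>0$. There is $c>0$ such that, for all $f\in K$ with $\int\chi f\,dz\geq m$ and all $L,\beta,w$,
\begin{equation}
\int\chi f\dist(v_f,L)^2\,dz\geq c,\qquad
\int\chi f\,|\beta v_f-w|^2\,dz\geq c\,(\beta^2+|w|^2).\label{nondeg}
\end{equation}
Indeed, it suffices to consider lines meeting a fixed large ball and pairs with $\beta^2+|w|^2=1$. Both integrals are then positive continuous functions on compact sets.

\emph{Step 2: absence of empty regions.} We claim that there is $\delta>0$ such that $\mc P_0[f]\leq\delta$ implies $\int_Of\,dz\geq\delta$ for every overlap $O$. Otherwise there are smooth positive $f_j\to g$ in $K$, with $\mc P_0[f_j]\to0$ and $g=0$ on some overlap.

Consider a set $U_k$ on which $g$ has positive mass. Write $b_j=w_k-\beta_kv_{f_j}$, using the constants that Step 1 assigns to $f_j$. By \eqref{local}, \eqref{nondeg}, and the Cauchy--Schwarz inequality,
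\[
r_j:=Df_j-f_jb_j\to0\quad\text{in }L^1(U_k).
\]
Choose a smooth $\chi\geq0$ with compact support in $U_k$ and $\int\chi g\,dz>0$. Integration by parts gives
\[
\int\chi f_j|b_j|^2\,dz=-\int f_j\,D\cdot(\chi b_j)\,dz-\int\chi\,b_j\cdot r_j\,dz\leq C(|\beta_k|+|w_k|).
\]
By \eqref{nondeg}, the constants $\beta_k,w_k$ stay bounded as $j\to\infty$. Passing to a subsequence, we obtain $Dg=gb^{(k)}$ in $U_k$ with $b^{(k)}$ smooth. If $g$ has no mass in $U_k$, the same identity holds with $b^{(k)}=0$.

A partition of unity now gives $Dg=gb$ on $\Omega$ with $b$ smooth. For any smooth $\phi$ we have $\{g,\phi\}=-g\,\nabla\phi\cdot b$. Transport by the Hamiltonian flow of $\phi$ therefore multiplies $g$ by a positive function. Hence $Z=\{g=0\}$ is invariant under all Hamiltonian flows, and
\[
0=\int_Zg\,dz=\int_Z\bar g\,dz=\int_Z\bar f_0\,dz\geq|Z|\min f_0.
\]
Thus $Z$ has measure zero. This is a contradiction, since $Z$ contains an overlap.

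\emph{Step 3: matching the temperatures.} Let $\mc P[f]\leq\delta$. By Step 2 and \eqref{nondeg}, each integral in \eqref{local} is at most $C\mc P[f]$. On an overlap $O=U_k\cap U_l$, the triangle inequality and \eqref{nondeg} give
\[
c\left(|\beta_k-\beta_l|^2+|w_k-w_l|^2\right)\leq\int_Of\,|(\beta_k-\beta_l)v_f-(w_k-w_l)|^2\,dz\leq C\mc P[f].
\]
Since $\Omega$ is connected, any two sets of the cover are joined by a chain of overlaps. We may therefore replace every pair $(\beta_k,w_k)$ by the first one, which gives
\[
\min_{\beta,w}\langle|\xi+\beta v_f-w|^2\rangle\leq C\mc P[f].
\]
By \eqref{parts}, $\langle\xi\rangle=0$ and $\langle v_f\cdot\xi\rangle=-\langle D\cdot v_f\rangle$, so the minimum is attained at $\beta=\beta_f$. With $\psi=\log f+\beta_fE_f$, we have shown that
\begin{equation}
\langle|D\psi-\langle D\psi\rangle|^2\rangle\leq C\mc P[f].\label{var}
\end{equation}

To remove the mean, put $\rho=e^{\beta_fE_f}/\langle e^{\beta_fE_f}\rangle$ and $\omega=|\beta_f|(\max E_f-\min E_f)$. Then $\langle\rho D\psi\rangle=\int D(f\rho)\,dz=0$, whence
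\[
\langle D\psi\rangle=-\langle(\rho-1)(D\psi-\langle D\psi\rangle)\rangle.
\]
The Cauchy--Schwarz inequality and $\langle\rho^2\rangle\leq e^{\omega}$ yield
\begin{equation}
\langle|D\psi|^2\rangle\leq e^{\omega}\langle|D\psi-\langle D\psi\rangle|^2\rangle.\label{mean}
\end{equation}
As $\omega$ is bounded on $K$, this proves \eqref{fisher}.

\emph{Step 4: relative entropy.} We use the perturbation argument of \cite{HS}, conditionally on the Casimir invariants. Put $W=e^{-\beta_fE_f}$ and $h=f/W=e^\psi$. Among positive Casimir invariants $g$, the integral $\int W[h\log(h/g)-h+g]\,dz$ is smallest for $g=\bar f/\overline W$, where it equals $\Ent(f|G_f)$. Its integrand is nonnegative. Taking $g=\bar h$ and using (LS), we find
\begin{equation}
\Ent(f|G_f)\leq\max W\int h\log\frac{h}{\bar h}\,dz\leq\frac{e^{\omega}}{\kappa}\langle|D\psi|^2\rangle.\label{HS}
\end{equation}
This proves \eqref{EEP} when $\mc P[f]\leq\delta$. When $\mc P[f]>\delta$, it follows because $\Ent(f|G_f)\leq-S[f_0]+\|\log G_f\|_\infty$ is bounded on $K$.
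\end{proof}

If \eqref{lower} holds for all pairs, the cover can consist of $\Omega$ alone. Equations \eqref{local}, \eqref{mean}, and \eqref{HS} then give the explicit bound
\begin{equation}
\mc P[f]\geq\kappa\,\Gamma_0\,\Lambda_\Omega[f]\,e^{-2\omega}\Ent(f|G_f).
\end{equation}

\subsection{Equilibria}

Under (N), the smooth positive steady states in $K$ are exactly the smooth equilibria. Indeed, a steady state has $\mc P=0$. By \eqref{fisher}, $fe^{\beta_fE_f}$ is then a Casimir invariant, which means $f=G_f$. Conversely, $f=G_f$ gives $\xi=-\beta_fv_f$, and both terms of \eqref{kin} vanish. In particular, all leaves share one temperature.

To compare entropies, define the continuous function
\begin{equation}
\Psi_f=-\int f\log G_f\,dz=S[f]+\Ent(f|G_f),\qquad f\in K.
\end{equation}
For $f,g\in K$, equality of the energies gives $\int(g-f)E_f\,dz=-\frac12V[g-f]$. Also, $\log G_f+\beta_fE_f$ is a Casimir invariant, so it has the same integral against $f$ and $g$. Therefore
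\begin{equation}
S[g]=\Psi_f-\Ent(g|G_f)-\tfrac12\beta_fV[g-f].\label{identity}
\end{equation}

\section{Relaxation to equilibrium}

We can now prove the main result.

\begin{theorem}\label{T3}
Let $\Pi$ be admissible, let $f_0$ be smooth and positive, and assume (N).
\begin{itemize}
\item[(i)] Every weak limit point of $f(t)$ as $t\to\infty$ is an equilibrium. If $V=0$, then $K$ contains exactly one equilibrium, and $f(t)$ converges weakly to it.
\item[(ii)] If (LS) holds, then for every smooth $V$ there are an equilibrium $f_\infty$ and constants $C,a>0$ such that
\[
\|f(t)-f_\infty\|_1\leq C(1+t)^{-a}.
\]
\item[(iii)] Suppose in addition that $\beta_\infty=\beta_{f_\infty}$ satisfies, for some $\theta\in[0,1)$,
\begin{equation}
\beta_\infty V[\eta]\geq-\theta\|\eta\|_1^2\qquad\text{whenever }\bar\eta=0.\label{stable}
\end{equation}
Then $f_\infty$ is the unique maximizer of $S$ on $K$, and $\|f(t)-f_\infty\|_1\leq Ce^{-at}$ for some $C,a>0$.
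\end{itemize}
\end{theorem}

Condition \eqref{stable} holds if $|\beta_\infty|\max|V|<1$, and in particular if $V=0$. It also holds for a positive semidefinite $V$ of any strength when $\beta_\infty\geq0$.

\subsection{Weak limit points}

Suppose that $t_j\to\infty$ and $f(t_j)\to g$ in $K$. Since $\int_0^\infty\mc P\,dt\leq-S[f_0]$, there are times $s_j$ with $s_j-t_j\to0$ and $\mc P[f(s_j)]\to0$. By \eqref{weak}, $\|\p_tf\|_-$ is bounded, so $f(s_j)\to g$ as well. By \eqref{fisher}, $D(fe^{\beta_fE_f})\to0$ in $L^1$ along $s_j$. Hence $ge^{\beta_gE_g}$ is a Casimir invariant, and $g=G_g$.

If $V=0$ and $g_1,g_2$ are equilibria, \eqref{identity} gives $S[g_2]=S[g_1]-\Ent(g_2|g_1)$. Exchanging the indices shows that $g_1=g_2$. This proves (i).

\subsection{Convergence to a single equilibrium}

Assume (LS). By \eqref{parts}, $\int G_f\{\phi,E_f\}\,dz=0$, because $G_f$ is a Casimir invariant times a function of $E_f$. Equation \eqref{symform} then gives
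\[
\left|\int\phi\,\p_tf\,dz\right|\leq C\|\phi\|_{C^1}\left(\|f-G_f\|_1+\mc P[f]^{1/2}\right).
\]
By Pinsker's inequality and \eqref{EEP}, $\|\p_tf\|_-^2\leq C\mc P[f]$. Entropy production thus controls the Hamiltonian motion as well as the collisions.

We shall use only the following information. The curve $f(t)\in K$ is locally absolutely continuous for $\|\cdot\|_-$, and there is a nondecreasing function $S_*$ with $S[f_0]\leq S_*(t)\leq S[f(t)]$ such that, for almost every $t$,
\begin{equation}
\dot S_*\geq cR,\qquad\|\p_tf\|_-^2\leq C\dot S_*,\qquad\text{where } R=\Psi_{f}-S_*\geq\Ent(f|G_f).\label{abstract}
\end{equation}
For the solution at hand, $S_*=S[f]$. The more general formulation will serve in section 5.3.

Since $S_*\leq0$, the function $R$ is integrable in time. Choose $t_j\to\infty$ with $R(t_j)\to0$ and $f(t_j)\to f_\infty$ in $K$. By Pinsker's inequality and the continuity of $G_f$, the limit is an equilibrium. Moreover, $S_*(t_j)\to\Psi_{f_\infty}=S[f_\infty]$. Hence $\Delta(t)=S[f_\infty]-S_*(t)$ decreases to zero.

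\begin{lemma}\label{L2}
There are $r,C>0$ and $\vartheta\in(0,\frac12]$ such that
\begin{equation}
S[f_\infty]-\Psi_f\leq C\|f-G_f\|_1^{1/(1-\vartheta)}\label{loj}
\end{equation}
for all $f\in K$ with $\|f-f_\infty\|_-<r$. Under \eqref{stable}, one can take $\vartheta=\frac12$.
\end{lemma}

\begin{proof}
First assume \eqref{stable}, and fix $\theta_1\in(\theta,1)$. For $f$ near $f_\infty$, the same inequality holds with $\beta_f$ and $\theta_1$. Taking $g=f_\infty$ in \eqref{identity} gives
\[
S[f_\infty]-\Psi_f\leq-\tfrac12\|f_\infty-G_f\|_1^2+\tfrac{\theta_1}{2}\|f_\infty-f\|_1^2\leq\frac{\theta_1}{2(1-\theta_1)}\|f-G_f\|_1^2.
\]
The last step uses $(p+q)^2\leq p^2/\theta_1+q^2/(1-\theta_1)$. This case includes $\beta_\infty=0$, so we may now assume $\beta_\infty\neq0$.

We next factorize $V$. Extend it smoothly to the periodic cube and expand it in a real Fourier basis, $V=\sum_k\varphi_k(z)a_k(z')$, omitting zero terms. The numbers $d_k=\|a_k\|_\infty^{1/2}$ decay rapidly. The functions $\chi_k^\pm=\frac12(d_k\varphi_k\pm a_k/d_k)$ therefore define a continuous map $\chi$ from $\Omega$ to the Hilbert space $\mathsf X=\ell^2\oplus\ell^2$. Since $V$ is symmetric,
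\[
V(z,z')=\chi(z)\cdot Q\chi(z'),\qquad Q=\operatorname{diag}(I,-I).
\]
On $\R\times\mathsf X$, define
\[
F(\beta,x)=\int\bar f_0\log\left(\frac{\overline{e^{-\beta(H+\chi\cdot Qx)}}}{\bar f_0}\right)dz+\beta\left(\mf H[f_0]+\tfrac12x\cdot Qx\right).
\]
This function is real analytic. Indeed, the exponential is analytic on $L^\infty$, the bar is bounded and linear, and the logarithm is analytic near functions with a positive lower bound.

For $f\in K$, put $y_f=(\beta_f,\int\chi f\,dz)$, which depends continuously on $f$. Direct evaluation at $y_f$ gives
\begin{equation}
F=\Psi_f,\qquad\p_\beta F=\int(f-G_f)E_f\,dz,\qquad\p_xF=\beta_fQ\int\chi\,(f-G_f)\,dz.\label{gradF}
\end{equation}
In particular, $y_\infty=y_{f_\infty}$ is a critical point. By the Arzel\`a--Ascoli theorem, $x\mapsto\chi\cdot Qx$ is compact from $\mathsf X$ to $C(\Omega)$. The Hessian of $F$ at $y_\infty$ is thus the invertible operator $\operatorname{diag}(1,\beta_\infty Q)$ plus a compact operator, and is Fredholm of index zero.

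We now use the \L ojasiewicz--Simon inequality in the form of \cite[Theorem 1]{FM}. It states that if a real analytic function $F$ on a Hilbert space has a critical point $y_\infty$ at which its Hessian is Fredholm of index zero, then
\[
|F(y)-F(y_\infty)|^{1-\vartheta}\leq C\|\nabla F(y)\|
\]
near $y_\infty$, for some $\vartheta\in(0,\frac12]$. Together with \eqref{gradF}, this gives \eqref{loj}.
\end{proof}

We have $\Delta=(S[f_\infty]-\Psi_f)+R$, where $R$ is bounded and $\|f-G_f\|_1^2\leq2R$. As long as $\|f-f_\infty\|_-<r$, Lemma \ref{L2} and \eqref{abstract} therefore give
\begin{equation}
\Delta^{2-2\vartheta}\leq CR\leq-C\dot\Delta.\label{ode}
\end{equation}
If $\Delta$ reaches zero, $f$ is constant from then on by \eqref{abstract}, and equals $f_\infty$. Otherwise, almost everywhere in such a time interval,
\[
-\frac{d}{dt}\Delta^\vartheta=\vartheta\Delta^{\vartheta-1}\dot S_*\geq c\,\dot S_*^{1/2}\geq c\|\p_tf\|_-.
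\]
The integral of the derivative of a nondecreasing function is at most its increment. So the length traveled by $f$ after time $t_j$, before leaving the ball of radius $r$, is at most $C\Delta(t_j)^\vartheta$. For large $j$,
\[
\|f(t_j)-f_\infty\|_-+C\Delta(t_j)^\vartheta<r,
\]
and $f$ never leaves the ball. It follows that $\|f(t)-f_\infty\|_-\leq C\Delta(t)^\vartheta$ for large $t$.

To obtain strong convergence, apply \eqref{identity} with $f_\infty$ in place of $f$ and $f(t)$ in place of $g$. Since $|V[\eta]|\leq C\|\eta\|_-^2$,
\[
\tfrac12\|f-f_\infty\|_1^2\leq\Ent(f|f_\infty)\leq\Delta+C\|f-f_\infty\|_-^2\leq C\Delta^{2\vartheta}.
\]
By \eqref{ode}, $\Delta=O(t^{-1/(1-2\vartheta)})$ if $\vartheta<\frac12$, and $\Delta$ decays exponentially if $\vartheta=\frac12$. This gives the rates in (ii) and (iii).

Finally, under \eqref{stable}, equation \eqref{identity} gives $S[g]\leq S[f_\infty]-\frac{1-\theta}{2}\|g-f_\infty\|_1^2$ for all $g\in K$. The proof of Theorem \ref{T3} is complete.

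\subsection{The projector form of the interaction tensor}

We turn to $\Pi_0=\gamma^2(I-uu/|u|^2)$, with $\gamma$ as in \eqref{model}. For a continuous curve in $K$, condition (N) implies that the open set $\{(t,z,z'):u\neq0\}$ has full measure. We call the curve a weak solution if, in distributions,
\begin{equation}
\p_tf+\{f,E_f\}=D\cdot\int m\,dz',\qquad m=\Pi_0(D-D')(ff')\ \text{ on }\{u\neq0\},\label{weakproj}
\end{equation}
for a flux $m$ that is integrable on $[0,T]\times\Omega^2$ for every $T$.

\begin{theorem}\label{T4}
Let $f_0$ be smooth and positive, and assume (N) and (LS). Then \eqref{weakproj} has a global weak solution with initial value $f_0$. It conserves $\mf H$ and $\bar f$, and satisfies conclusions (ii) and (iii) of Theorem \ref{T3}.
\end{theorem}

\begin{proof}
Let $f_\epsilon$ be the solution for $\Pi_\epsilon$, where $0<\epsilon\leq1$, and let $S_\epsilon=S[f_\epsilon]$. These solutions all lie in $K$. The tensors are uniformly bounded and satisfy \eqref{lower} with common constants. Hence, uniformly in $\epsilon$ and for $s<t$,
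\begin{equation}
\begin{gathered}
S_\epsilon(t)-S_\epsilon(s)\geq c\int_s^t(\Psi_{f_\epsilon}-S_\epsilon)\,d\tau,\\
\|f_\epsilon(t)-f_\epsilon(s)\|_-^2\leq C(t-s)\left[S_\epsilon(t)-S_\epsilon(s)\right].
\end{gathered}\label{uniform}
\end{equation}
By the theorems of Arzel\`a--Ascoli and Helly, along a subsequence $f_\epsilon\to f$ in $K$ locally uniformly in time, and $S_\epsilon\to S_*$ pointwise. Upper semicontinuity gives $S_*\leq S[f]$. Both inequalities \eqref{uniform} pass to the limit. The second makes $f$ locally absolutely continuous, and differentiation gives \eqref{abstract}. Section 5.2 therefore applies to $f$.

It remains to verify \eqref{weakproj}. Put $m_\epsilon=\Pi_\epsilon(D-D')(f_\epsilon f_\epsilon')$. For measurable $B\subset[0,T]\times\Omega^2$, the Cauchy--Schwarz inequality gives
\[
\left(\int_B|m_\epsilon|\right)^2\leq C\,|S[f_0]|\int_Bf_\epsilon f_\epsilon'.
\]
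The products $f_\epsilon f_\epsilon'$ have bounded entropy, so the fluxes are uniformly integrable. A further subsequence converges weakly in $L^1$ to some $m$, for every $T$. On compact subsets of $\{u\neq0\}$, the tensors converge to $\Pi_0$ together with their phase space derivatives, while $f_\epsilon f_\epsilon'\to ff'$ weakly. This identifies $m$. The transport term converges because $E_{f_\epsilon}\to E_f$ in $C^1$.
\end{proof}

\section{Examples}

In this section we verify the hypotheses for systems considered in \cite{SM1}. We first simplify (N).

Suppose that $\Omega$, $\mc J$, $H$, and $V$ are real analytic. If $v_f$ lies in a line $L$ on a set of positive measure, the analytic function $\dist(v_f,L)^2$ vanishes identically. Since $\int v_f\,dz=0$, the line passes through the origin. Each orbit of $\dot z=v_f$ then lies on a parallel line, and is strictly monotone unless it is a rest point. Poincar\'e recurrence forces $v_f=0$. Thus (N) holds exactly when $E_f$ is not a Casimir invariant for any $f\in K$.

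\subsection{Rigid bodies and compact Lie--Poisson systems}

Let $\Omega$ be a ball centered at the origin in the dual of the Lie algebra of a compact connected group, with an invariant inner product and normalized Lebesgue measure. The operators $D^i$ generate the coadjoint action, and $\bar h$ is the group average of $h$.

Every compact connected Riemannian manifold satisfies a logarithmic Sobolev inequality \cite{Rothaus}. Apply it on the group to $g\mapsto h(g\cdot z)$ and integrate over $z$. This proves (LS), even though the rank of $\mc J$ is not constant.

For the rigid body, the group is $SO(3)$, the leaves are spheres, and $H=\sum_iz_i^2/2I_i$. Assume that the moments of inertia are not all equal, and let $V=-\nu\,z\cdot z'$ with $\nu\in\R$. The quadratic part of $E_f$ is $H$, so $E_f$ is never a function of $|z|$, and (N) holds. For every smooth positive $f_0$ and every coupling $\nu$, the ensemble therefore converges to a state
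\begin{equation}
f_\infty=g(|z|)\exp\left[-\beta_\infty\left(H-\nu\,M\cdot z\right)\right],\qquad M=\int zf_\infty\,dz.
\end{equation}
The function $g$ is fixed by the initial distribution of $|z|$. For $\nu=0$, convergence is always exponential.

\subsection{Charged particles drifting across a straight magnetic field}

Consider $\boldsymbol E\times\boldsymbol B$ motion in the periodic slab $\mathbb T^2\times[0,1]$, embedded in $\R^5$ as a product of two circles and an interval. The bracket is $\{\phi,\psi\}=\phi_y\psi_x-\phi_x\psi_y$, and $H=0$. The leaves are the horizontal tori, so (LS) follows from the inequality on $\mathbb T^2$.

Let $V$ be analytic and invariant under horizontal translations. Then $\Phi_{\bar f}$ is a Casimir invariant. If $\Phi_f$ is one as well, the symmetry of $V$ gives
\[
2\mf H[f]=\int\bar f\,\Phi_f\,dz=\int f\,\Phi_{\bar f}\,dz=2\mf H[\bar f].
\]
Hence (N) holds whenever $\mf H[f_0]\neq\mf H[\bar f_0]$.

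In this case no equilibrium in $K$ is horizontally uniform, and each belongs to a continuous family of translates. Theorem \ref{T3} shows that the plasma forms an inhomogeneous structure and settles on one member of such a family.

\section{Metriplectic structure}

We close the analysis by restating the result in bracket form. Let $\Pi=\Gamma(|u|^2I-uu)$ with a scalar weight $\Gamma\geq0$. For a functional $A$ with functional derivative $A_f$, put $PA=DA_f-D'A_f'$, and define
\begin{equation}
\begin{gathered}
\{A,B\}_*=\int f\{A_f,B_f\}\,dz,\\
(A,B;F,G)_*=\frac12\iint ff'\,\Gamma\,(PA\wedge PB)\cdot(PF\wedge PG)\,dz\,dz'.
\end{gathered}
\end{equation}
The second expression is a 4-bracket of the Kulkarni--Nomizu type described in \cite{MU}. Since $P\mf H=u$ and $PS=-(\xi-\xi')$, equation \eqref{symform} becomes
\begin{equation}
\frac{dA}{dt}=\{A,\mf H\}_*+(A,\mf H;S,\mf H)_*.
\end{equation}
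The metriplectic axioms require only $(S,\mf H;S,\mf H)_*\geq0$. Theorem \ref{T2} replaces the zero by $c\Ent(f|G_f)$. Theorem \ref{T3}(iii) establishes for this infinite-dimensional system the property called complete relaxation in \cite{BKMM}, with the Casimir invariants included among the constraints.

\section{Concluding remarks}

We have shown that, on compact phase spaces satisfying (N) and (LS), the Casimir dependent equilibria proposed in \cite{SM1,SM2} are reached from every smooth positive initial distribution. The collisions may have arbitrarily short range, the rank of the Poisson tensor may vary, and the self-consistent interaction may have either sign and any strength.

Several questions remain. The particle system \eqref{LN} is stochastic, and we have not derived \eqref{SM} from deterministic motion. For short range collisions, the constant in \eqref{EEP} comes from compactness and is not explicit. Uniqueness is not proved for the projector tensor. Tensors that violate \eqref{lower}, such as the rank one tensors of \cite{SM1,SM2} for $n\geq3$, are not covered. Finally, an extension to guiding center plasmas would have to handle unbounded velocities and collisions that are local in position.

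\end{document}
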